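\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Two-Component 3D Bose-Einstein Condensates Have Spectrally Stable States with Arbitrarily Many Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Computations have revealed a handful of spectrally stable vortex patterns in two-component condensates held in a spherical parabolic trap. We prove that the same equations, with the same $^{87}$Rb couplings and without rotation or pinning, have spectrally stable stationary states with arbitrarily many vortices. One component is close to its ground state, with any chemical potential outside a countable set. The other is dilute and forms a vortex star modeled on a spherical harmonic of degree $l$. For large $l$ the star has at least $c\,l^{1/4}$ distinct arms. In the same regime we prove the stability of a vortex line of any charge and of the eight-armed star. The proofs combine a Krein index count with a study of the spherical harmonics of nearly minimal $L^4$ norm.
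\end{abstract}

\maketitle

\section{Introduction}

Trapped Bose--Einstein condensates carry many kinds of topological excitations. In three dimensions (3D) these include vortex lines, rings and stars~\cite{crasovan,boulle2020}, as well as long-lived knots~\cite{ticknor}. Without rotation such states are excited, and they typically have modes of negative energy. A collision of one of these with a mode of positive energy can produce an instability. Elaborate patterns have more negative-energy modes, so one might expect stability to limit complexity.

A second component can suppress instabilities, for instance by filling the core of a multiply charged vortex~\cite{patrick}. The work closest to ours is that of Boull\'e, Newell, Farrell and Kevrekidis~\cite{bnfk}. Using deflation, they computed 150 stationary states of a $^{87}$Rb mixture in a spherical trap and exhibited five that are numerically stable. Three of the five pair a ground state with a vortex of charge one, a vortex of charge two, or a vortex star. The other two have several vortices in both components. Analytical work has concerned lower dimensions or low degeneracy. It includes Lyapunov--Schmidt and Krein signature analyses of one-dimensional mixtures~\cite{xu}, bifurcations of rotating planar vortex polygons~\cite{garcia}, and 3D states emerging from a triply degenerate level~\cite{gustafson}. To our knowledge, it has remained open whether the stable states of the model in Ref.~\cite{bnfk} can contain an unbounded number of vortices.

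In this work we prove that they can (Theorem~\ref{thm:main}). The first component, which we call the host, detunes the resonances of the parabolic trap. A dilute second component, the guest, can then occupy a multiplet of arbitrarily high angular momentum $l$, and the pattern that minimizes the interaction energy within this multiplet is stable. This pattern is not explicit, but we show that minimality forces it to have many distinct vortices. We also prove, for a dilute guest, the stability of the first three types of states found in Ref.~\cite{bnfk}, and extend the first two to every charge (Theorem~\ref{thm:sym}). No numerical simulation is used.

\section{Setup \& Method}

Let $H=-\frac12\nabla^2+\frac12r^2$ on $\mathbb{R}^3$, with form domain $X\subset L^2\cap L^6$ and operator domain $\mathcal{D}\subset L^\infty$. The coupled Gross--Pitaevskii equations are
\begin{equation}\label{eq:gp}
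\begin{aligned}
i\partial_t\Phi_-&=(H+g_{11}|\Phi_-|^2+g_{12}|\Phi_+|^2)\Phi_-,\\
i\partial_t\Phi_+&=(H+g_{12}|\Phi_-|^2+g_{22}|\Phi_+|^2)\Phi_+.
\end{aligned}
\end{equation}
We assume $g_{ij}>0$ and set $\kappa=g_{12}/g_{11}$. The computations of Ref.~\cite{bnfk} truncate $\mathbb{R}^3$ to a box and use $g_{11}=100.4/98.006$, $g_{12}=1$, $g_{22}=95.44/98.006$. For these values $\kappa=\kappa_{\rm Rb}=49003/50200$.

Stationary states $\Phi_\pm=e^{-i\mu_\pm t}\phi_\pm$ are critical points of $E-\mu_-N_--\mu_+N_+$, where $N_\pm=\|\phi_\pm\|^2$ and
\[
E=\langle\phi_-,H\phi_-\rangle+\langle\phi_+,H\phi_+\rangle+\int\Big(\frac{g_{11}}2|\phi_-|^4+g_{12}|\phi_-|^2|\phi_+|^2+\frac{g_{22}}2|\phi_+|^4\Big).
\]
Regard $L^2(\mathbb{R}^3;\mathbb{C}^2)$ as a real Hilbert space. Let $\cL$ be half the Hessian of $E-\mu_-N_--\mu_+N_+$, and let $J$ be multiplication by $-i$. The linearized equation is $\dot\xi=J\cL\xi$, and $J\cL$ has compact resolvent. A state is \emph{spectrally stable} if all eigenvalues of the complexification of $J\cL$ are imaginary. Equivalently, all its Bogolyubov--de Gennes (BdG) frequencies are real.

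We count vortices on spheres centered at the origin. Stationary states are real analytic, since they solve an analytic elliptic system~\cite{morrey}. For a real-analytic $f:S^2\to\mathbb{C}$ with $f\not\equiv0$, the superfluid velocity is the closed one-form $\vartheta_f=\im(\dd f/f)$. Analytic germs factor uniquely, so near any point $f=f_0f_1$, where $f_0$ is real and $\re f_1$, $\im f_1$ are coprime. Then $\vartheta_f=\vartheta_{f_1}$, and $f_1$ has at most an isolated zero. Thus $\vartheta_f$ extends smoothly to the complement of a finite set. The \emph{charge} of a point $x$ is the integer $q(x)=\frac1{2\pi}\oint\vartheta_f$, taken over a small circle about $x$. A \emph{vortex} is a point with $q(x)\neq0$. A multiply charged vortex therefore counts only once, and a dark soliton surface does not count by itself.

\subsection{The host and its resonances}

For each $\mu_->3/2$, the equation $H\eta+g_{11}\eta^3=\mu_-\eta$ has a unique positive solution in $X$. This is the usual ground state, which is radial and decays exponentially~\cite{lsy}. Put $U=g_{11}\eta^2$ and
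\[
A_k=H+kU-\mu_-,\qquad B=\begin{pmatrix}A_2&U\\-U&-A_2\end{pmatrix},\qquad K=H+\kappa U.
\]
Here $B$ is the BdG operator of the host, and $K$ is the Hamiltonian seen by the guest. We have $A_1\ge0$ with kernel spanned by $\eta$, and hence $A_3>0$. By the implicit function theorem, $\eta\in\mathcal{D}$ is analytic in $\mu_-$.

Let $\lambda_{n,j}$ be the eigenvalue of $K$ with $n$ radial nodes and angular momentum $j$. It is a simple eigenvalue of the radial problem, so it is also analytic in $\mu_-$~\cite{kato}. Fix $l\ge1$ and put $\lambda=\lambda_{0,l}$. We call $\mu_-$ \emph{nonresonant} for $l$ if
\begin{itemize}
\item[(R1)] $\lambda_{n,j}+\lambda_{n',j'}\ne2\lambda$ unless $(n,j)=(n',j')=(0,l)$;
\item[(R2)] whenever $\lambda_{n,j}<\lambda$, the number $\lambda-\lambda_{n,j}$ is not an eigenvalue of $B$.
\end{itemize}

We verify these conditions near the linear limit and then use analyticity. For $\varepsilon=\mu_--3/2\to0$, bifurcation from the oscillator ground state gives $U=\varepsilon2^{3/2}e^{-r^2}+O(\varepsilon^2)$ in $L^\infty$. On the oscillator shell $p=2n+j$, multiplication by $2^{3/2}e^{-r^2}$ compresses to a diagonal matrix with entries
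\begin{equation}\label{eq:gamma}
\gamma(p,n)=2^{-p}\binom{p+1/2}{n},\qquad 0\le n\le p/2.
\end{equation}
This follows from the Laguerre integral~\cite[7.414.4]{gr}
\[
\int_0^\infty x^\alpha e^{-2x}L_n^\alpha(x)^2\,\dd x=\frac{\Gamma(2n+\alpha+1)}{2^{2n+\alpha+1}\,n!^2},\qquad\alpha=j+\tfrac12 .
\]
First-order perturbation theory gives
\begin{equation}\label{eq:first}
\lambda_{n,j}=p+\tfrac32+\varepsilon\kappa\gamma(p,n)+o(\varepsilon).
\end{equation}
At $\varepsilon=0$ the operator $B$ is self-adjoint, and each of its nonzero eigenvalues belongs to only one diagonal block. Its eigenvalues near $\pm p'$, for $p'\ge1$, are therefore
\begin{equation}\label{eq:firstB}
\pm\big[p'+\varepsilon(2\gamma(p',n')-1)\big]+o(\varepsilon).
\end{equation}
Its two eigenvalues near zero vanish exactly, because $B(\eta,-\eta)^\top=0$ and the spectrum is symmetric under a change of sign.

We call $l$ \emph{admissible} if the equation
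\begin{equation}\label{eq:res}
\kappa\,\sgn(l-p)\,\big[\gamma(p,n)-2^{-l}\big]=1-2\gamma(p',n'),\qquad p'=|l-p|\ge1,
\end{equation}
has no solution with $p-2n<l$.

\begin{lemma}\label{lem:nonres}
If $l$ is admissible, then each bounded interval contains only finitely many resonant values of $\mu_-$.
\end{lemma}

\begin{proof}
Fix the indices in (R1) or (R2). We first show that the condition holds for all small $\varepsilon>0$.

By \eqref{eq:first}, failure of (R1) along a sequence $\varepsilon\to0$ requires shells with $p+p'=2l$ and $\gamma(p,n)+\gamma(p',n')=2^{1-l}$. We have $\gamma(p,n)\ge2^{-p}$, with equality only for $n=0$. This excludes $p<l$ and $p'<l$. If $p=p'=l$, it forces $n=n'=0$.

Only $j<l$ matters in (R2), since $\lambda_{n,j}\ge\lambda$ otherwise. For such $j$ we show that $B-(\lambda-\lambda_{n,j})$ is invertible for small $\varepsilon>0$, whatever the sign of $\lambda-\lambda_{n,j}$. If $p=l$, then $n\ge1$, so $\lambda-\lambda_{n,j}$ is small and nonzero. If $p\ne l$, the claim follows from \eqref{eq:first}, \eqref{eq:firstB} and admissibility.

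The function in (R1) is analytic in $\mu_-$, and $B-(\lambda-\lambda_{n,j})$ is an analytic family of Fredholm operators of index zero. By the identity theorem and the analytic Fredholm theorem, each condition fails on a set with no accumulation point in $[3/2,\infty)$. Since $K\ge H$, only finitely many indices are relevant when $\mu_-$ is bounded.
\end{proof}

\begin{lemma}\label{lem:adm}
Every $l\ge1$ is admissible if $\kappa$ is irrational or $\kappa=\kappa_{\rm Rb}$. All sufficiently large $l$ are admissible if $\kappa<8/5$ and $\kappa\neq1$.
\end{lemma}

\begin{proof}
Ratios of consecutive terms show that $\gamma(p,n)$ increases with $n$ and decreases with $p$. Moreover,
\[
\frac{\gamma(2k+2,k+1)}{\gamma(2k,k)}=\frac{4k^2+8k+15/4}{4k^2+10k+6}.
\]
Hence $\gamma(p,n)\le\gamma(2k,k)$ for $p\ge2k$, and this bound tends to zero. Also, $\gamma(p,n)$ is an odd integer divided by $2^{p+a(n)}$, where $2^{a(n)}$ is the largest power of two dividing $(2n)!$. For $n=0,\dots,8$,
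\[
a(n)=0,1,3,4,7,8,10,11,15 .
\]

Suppose \eqref{eq:res} holds, and write $\gamma=\gamma(p,n)$ and $\gamma'=\gamma(p',n')$. If $p'=1$, the right side vanishes. The left side does not, since $\gamma\ge2^{1-l}$ for $p=l-1$, and $\gamma$ has denominator at least $2^{l+1}$ for $p=l+1$. Hence $p'\ge2$. Then $\gamma'=5/8$ or $\gamma'\le63/128$, so $|1-2\gamma'|\ge1/64$. In particular $\kappa$ is rational.

Next let $\kappa<8/5$, $\kappa\ne1$ and $l\to\infty$. If $p\ge l/2$, the left side tends to zero, which is impossible. If $p<l/2$, the right side tends to $1$. But the left side tends to $\kappa$ for $p=0$, and is at most $5\kappa/8<1$ for $p\ge1$.

Finally let $\kappa=\kappa_{\rm Rb}=49003/(8\cdot25\cdot251)$, which is in lowest terms. The numerator of $1-2\gamma'$ must be divisible by $49003>2^{15}$. Since $0<|1-2\gamma'|<1$, this gives $p'+a(n')\ge17$, and so $p'\ge10$. Therefore $\gamma'\le\gamma(10,5)<0.337$, and both sides of \eqref{eq:res} exceed $0.32$.

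If $p>l$, this forces $l=1$, and hence $p=2n$ and $p'=2n-1$. Then $\gamma>\gamma(2n-1,n-1)\ge\gamma'$. It follows that $\kappa(\frac12-\gamma)<1-2\gamma'$, a contradiction.

If $p<l$, then $\gamma>0.32$. Since $\gamma(11,5)$ and $\gamma(12,6)$ are below $0.32$, we get $p\le10$. Thus $a(n)\le8<p'$, and $2^l\gamma-1$ is an odd integer. Comparing powers of $2$ and of $5$ in \eqref{eq:res} gives
\[
a(n')=p+4,\qquad 2^{p+p'}\gamma\equiv1\pmod{25}.
\]
The first relation and $\gamma>0.32$ leave the five columns below. The second relation determines $p'$ modulo $20$, the order of $2$ modulo $25$.
\[
\begin{array}{c|ccccc}
p&0&3&4&6&7\\\hline
\gamma&1&7/16&63/128&429/1024&715/2048\\
n'&3&4&5&6&7\\
\text{least possible }p'\ge10&20&16&24&22&\text{none}
\end{array}
\]
In the first column $\gamma'\le\gamma(20,3)<0.002$ and $\kappa\gamma<0.98$. In the next three, $\gamma'<0.04$ and $\kappa\gamma<1/2$. In each case $\kappa\gamma+2\gamma'<1$, which contradicts \eqref{eq:res}.
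\end{proof}

\subsection{Construction of solutions}\label{sec:ls}

From now on $\mu_-$ is fixed and nonresonant for $l$. Let $\sigma$ be the uniform probability measure on $S^2$. Let $\cH_l\subset L^2(\sigma)$ be the space of complex spherical harmonics of degree $l$, with orthonormal basis $Y_l^m$. By (R1),
\[
\cE=\ker(K-\lambda)=\{R(r)Y:Y\in\cH_l\},
\]
where $R>0$ for $r>0$ and $\int_{\mathbb{R}^3}R^2=1$. Let $\Sigma$ be the unit sphere of $\cE$. Let $n_0$ be the real dimension of the spectral subspace of $K$ below $\lambda$.

We use a variational Lyapunov--Schmidt reduction~\cite{ambrosetti}. For small $\delta>0$, write
\[
\phi_-=\eta+\delta\chi,\qquad\phi_+=\delta\psi,\qquad\psi=\frac{u+b}{\|u+b\|},
\]
with $u\in\Sigma$, $b\perp\cE$, $\chi=\chi_1+i\chi_2$ and $\int\eta\chi_2=0$. Subtract from $E-\mu_-N_-$ its value at $(\eta,0)$ and divide by $\delta^2$. The result is
\begin{align*}
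\mathcal{G}_\delta={}&\langle\chi_1,A_3\chi_1\rangle+\langle\chi_2,A_1\chi_2\rangle+\langle\psi,K\psi\rangle+2\delta\int\eta\chi_1\big(g_{11}|\chi|^2+g_{12}|\psi|^2\big)\\
&+\delta^2\int\Big(\frac{g_{11}}2|\chi|^4+g_{12}|\chi|^2|\psi|^2+\frac{g_{22}}2|\psi|^4\Big).
\end{align*}
This is smooth in $\delta$, $u$ and $\zeta=(\chi,b)\in X^2$. At $\delta=0$, the point $\zeta=0$ is critical for every $u$. The Hessian in $\zeta$ there is $2[A_3\oplus A_1\oplus(K-\lambda)]$. On the chosen subspace it is invertible, with Morse index $n_0$.

The implicit function theorem gives a unique small solution $\zeta(u,\delta)$ of $\partial_\zeta\mathcal{G}_\delta=0$, with
\[
\chi=-\delta g_{12}A_3^{-1}(\eta|u|^2)+O(\delta^2),\qquad b=O(\delta^2).
\]
By uniqueness, $\zeta$ is equivariant under rotations and under changes of the phase of the guest. Substituting it gives a function on $\Sigma$,
\begin{equation}\label{eq:red}
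G_\delta(u)=\lambda+\tfrac12\delta^2Q(u)+O(\delta^3),\qquad
Q(u)=g_{22}\int|u|^4-2g_{12}^2\big\langle\eta|u|^2,A_3^{-1}\eta|u|^2\big\rangle .
\end{equation}
The last term is the attraction mediated by the host.

Every critical point of $G_\delta$ yields a stationary state with $N_+=\delta^2$. Indeed, the constraint $\int\eta\chi_2=0$ is transverse to the gauge direction $(i\phi_-,0)$, along which the functional is constant. The Lagrange multiplier $\mu_+$ tends to $\lambda$ as $\delta\to0$. We have $\phi_-\to\eta$ and $\psi-u\to0$ in $X$, uniformly in $u$. The equations and elliptic regularity then give convergence in $\mathcal{D}$ and in $C^\infty_{\rm loc}$.

\subsection{Stability analysis}\label{sec:stab}

We follow the standard Krein signature approach~\cite{kks}. If $\xi,\xi'$ are eigenvectors of $J\cL$ with eigenvalues $z,z'$, then
\begin{equation}\label{eq:orth}
(z+\bar z')\langle\cL\xi,\xi'\rangle=0.
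\end{equation}
An eigenvector with $\re z\ne0$ therefore has zero energy $\langle\cL\xi,\xi\rangle$. Since $\cL\xi=-zJ\xi$, it also has zero Krein norm $\langle iJ\xi,\xi\rangle$.

Let $\cL_0$ be the operator $\cL$ at $(\eta,0)$ with $\mu_+=\lambda$. The eigenvalues of $J\cL_0$ are those of $iB$, together with the numbers $\pm i(\lambda_{n,j}-\lambda)$. By (R1) and (R2), the phase space splits into three spectral subspaces of $J\cL_0$ with disjoint spectra:
\begin{itemize}
\item $\cN_0$ consists of the guest levels below $\lambda$. It has dimension $n_0$, and $\cL_0<0$ on it.
\item $\cZ_0$ is the generalized kernel. It is spanned by the host vectors $i\eta$ and $A_3^{-1}\eta$ and the guest space $\cE$.
\item $\cP_0$ is the remainder, on which $\langle\cL_0\xi,\xi\rangle\ge c\|\xi\|_X^2$.
\end{itemize}
For the last bound, note that the host part of $\cL_0$ is nonnegative and has compact resolvent, and that its kernel $\mathbb{R}\,i\eta$ meets the closed subspace $\cP_0$ trivially.

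For the states of Sec.~\ref{sec:ls}, $\cL-\cL_0$ is bounded, with norm tending to zero. The Riesz projections onto the two finite-dimensional spectral subspaces therefore converge in norm as maps from $L^2$ to $\mathcal{D}$~\cite{kato}. For small $\delta$ we obtain a $J\cL$-invariant splitting $\cN\oplus\cZ\oplus\cP$ with
\begin{equation}\label{eq:split}
\dim\cN=n_0,\qquad\cL<0\ \text{on }\cN,\qquad\cL>0\ \text{on }\cP.
\end{equation}
By \eqref{eq:orth}, only $\cZ$ can carry an eigenvalue off the imaginary axis.

\section{Analytical Results}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu_->3/2$ be nonresonant for $l\ge1$. Consider the stationary states of \eqref{eq:gp} with $N_+=\delta^2$ given by the minimizers of $G_\delta$ on $\Sigma$.
\begin{itemize}
\item[(i)] For all sufficiently small $\delta>0$, they are spectrally stable.
\item[(ii)] There are an absolute constant $c>0$ and a number $l_0=l_0(\mu_-,g_{ij})$ with the following property. If $l\ge l_0$ and $0<r_1<r_2$, then for all sufficiently small $\delta>0$ the component $\phi_+$ has at least $c\,l^{1/4}$ distinct vortices on every sphere of radius $r\in[r_1,r_2]$.
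\end{itemize}
In particular, for the $^{87}$Rb couplings and every $\mu_->3/2$ outside a countable set, there are spectrally stable stationary states with arbitrarily many vortices. The same holds if $\kappa$ is irrational, or if $\kappa<8/5$ and $\kappa\neq1$.
\end{theorem}

The final assertions follow from (i), (ii) and Lemmas~\ref{lem:nonres} and~\ref{lem:adm}. As $\delta\to0$, the limits of $\phi_+/\delta$ have the form $R(r)Y$. Their vortex lines are rays from the origin, so these states are vortex stars. We first treat the simpler states that are selected by symmetry.

\subsection{Stable states with symmetry}

\begin{theorem}\label{thm:sym}
Let $\mu_-$ be nonresonant for $l$. Let $Y$ be the normalized restriction to $S^2$ of
\begin{itemize}
\item[(a)] $(x+iy)^l$, for any $l\ge1$ (a vortex line of charge $l$), or
\item[(b)] $x^2+e^{2\pi i/3}y^2+e^{4\pi i/3}z^2$, with $l=2$ (a star with eight arms along the diagonals of a cube).
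\end{itemize}
For all small $\delta>0$ there is a spectrally stable stationary state with $\phi_-=\eta+O(\delta^2)$ and $\phi_+=\delta RY+O(\delta^3)$.
\end{theorem}

\begin{proof}
Take the rotations about the $z$ axis in case (a), and the tetrahedral rotation group in case (b). Combine each rotation with the phase change of the guest that leaves $Y$ fixed. The fixed space of this group in $\cE$ is $\mathbb{C}RY$. Since $G_\delta$ is also phase invariant, $RY$ is a critical point. The resulting state is invariant under the group, so the group commutes with $J$ and $\cL$. We decompose $\cZ$ by symmetry. Each piece is close to the corresponding piece of $\cZ_0$.

We use one elementary fact. Suppose that a $2k$-dimensional invariant symplectic subspace contains $k$ independent, symplectically orthogonal zero modes. Then it carries only the eigenvalue zero. Indeed, its generalized kernel is symplectic and contains a $k$-dimensional isotropic subspace, so it has dimension at least $2k$.

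The group-invariant part of $\cZ$ has dimension four. It is symplectic for small $\delta$ because $\langle\eta,A_3^{-1}\eta\rangle>0$. It contains the two phase modes $(i\phi_-,0)$ and $(0,i\phi_+)$, so it carries only the eigenvalue zero.

In case (a), each $Y_l^m$ with $m<l$ gives two vectors in the complexification of $\cZ_0$. One has positive Krein norm and character $e^{i(m-l)\alpha}$, where $\alpha$ is the rotation angle. The other has negative Krein norm and character $e^{-i(m-l)\alpha}$. All these characters are distinct. The remaining pieces of $\cZ$ are thus one-dimensional with nonzero Krein norm, and their eigenvalues are imaginary.

In case (b), decompose first under the half-turns about the coordinate axes. The three nontrivial characters correspond to $xy$, $yz$ and $zx$. Each gives a symplectic plane containing the zero mode generated by rotation about one axis, and so carries only the eigenvalue zero. There remains $\bar Y$. Its two vectors in the complexification have distinct nontrivial characters under cyclic permutation of the axes. We conclude as in case (a).
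\end{proof}

\subsection{Stable states of minimal interaction energy}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
At a critical point, the Hessian of $\mathcal{G}_\delta$ is congruent to the direct sum of its Hessian in $\zeta$ and the Hessian of $G_\delta$. At a minimizer of $G_\delta$, degenerate or not, its Morse index is therefore $n_0$. Adding the zero mode $(i\phi_-,0)$ does not change the index. Hence $\cL$ has Morse index $n_0$ on
\[
T=\{\xi\in X^2:\ \re\langle\phi_+,\xi_+\rangle=0\}.
\]
Since $\cL(0,i\phi_+)=0$, the range of $J\cL$ is orthogonal to $(0,\phi_+)$. In particular $\cN\subset T$. By \eqref{eq:split}, $\cL\ge0$ on the $\cL$-orthogonal complement $T'$ of $\cN$ in $T$.

Now complexify, and suppose that $J\cL\xi=z\xi$ with $\re z\ne0$. On $\cN$ the operator $J\cL$ is skew with respect to a definite form, so it is diagonalizable with imaginary eigenvalues. By \eqref{eq:orth}, $\xi\in T'$ and $\langle\cL\xi,\xi\rangle=0$. The Cauchy--Schwarz inequality shows that $\cL\xi$ is orthogonal to $T'$, and hence to $T$. Thus $\cL\xi$ is a multiple of $(0,\phi_+)$, and $z\xi$ is a multiple of the zero mode $(0,i\phi_+)$. Applying $J\cL$ gives $z^2\xi=0$, so $\xi=0$.
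\end{proof}

To describe these states, let $F(Y)=\int|Y|^4\,\dd\sigma$ for normalized $Y\in\cH_l$.

\begin{lemma}\label{lem:F}
If $l$ is large enough, depending on $\mu_-$ and $g_{ij}$, then every minimizer $RY$ of $Q$ on $\Sigma$ satisfies
\begin{equation}\label{eq:flat}
F(Y)\le2+l^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Evaluation at a point is a linear functional on $\cH_l$ with squared norm $2l+1$. The average of $F$ over the unit sphere of $\cH_l$ is therefore $2(2l+1)/(2l+2)$ (cf.~\cite{sogge}). Hence $\min F<2$.

Multiplying the equation for $R$ by $R^3$ and integrating gives $l(l+1)\int R^4r^{-2}\le2\lambda\int R^4$. Also $\lambda\le l+\frac32+\kappa\|U\|_\infty$. Thus, for $u=RY$,
\[
0\le\big\langle\eta|u|^2,A_3^{-1}\eta|u|^2\big\rangle\le\|A_3^{-1}\|\,\|r\eta\|_\infty^2\,F(Y)\int R^4r^{-2}=O(l^{-1})\,F(Y)\int R^4 .
\]
So $Q(RY)=(1+O(l^{-1}))\,g_{22}F(Y)\int R^4$, uniformly in $Y$. A minimizer of $Q$ therefore has $F\le2+O(l^{-1})$.
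\end{proof}

\subsection{Structure of the angular pattern}

High degree alone does not produce many vortices. The harmonic $(x+iy)^l$ has only two zeros on $S^2$, although a harmonic of degree $l$ can have up to $2l^2$ isolated ones~\cite{gichev}. We show that \eqref{eq:flat} excludes zeros of very high order and forces a large phase kinetic energy. In this subsection, $c$ and $C$ denote positive absolute constants.

The first step expresses $F$ through pair states, as is done with pseudopotentials on the quantum Hall sphere~\cite{haldane,fano}. The space $\cH_l\otimes\cH_l$ contains each spin $L=0,\dots,2l$ once. Let $\alpha_L$ be the squared norm of the spin-$L$ part of $Y\otimes Y$. These weights sum to one and vanish for odd $L$; all sums over $L$ below run over even values. By the product formula for spherical harmonics~\cite{edmonds}, the degree-$L$ part of $Y^2$ has squared norm $w_L\alpha_L$, where
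\[
w_L=(2l+1)^2\begin{pmatrix}l&l&L\\0&0&0\end{pmatrix}^{2}
=\frac{(2l+1)^2\,b_{L/2}^2\,b_{l-L/2}}{(2l+L+1)\,b_{l+L/2}},\qquad b_k=4^{-k}\binom{2k}{k}.
\]
Thus $F=\sum_Lw_L\alpha_L$. Put $d=2l+2$ and $e_L=(L+1)^2/d^2$. We use the Wallis bounds $[\pi(k+\frac12)]^{-1/2}\le b_k\le(\pi k)^{-1/2}$, and the inequality $k(k+3)\ge(k+1)^2$ at $k=2l+L$. They give
\begin{equation}\label{eq:w}
w_L\ge\frac2\pi\,\frac{(1-1/d)^2}{\sqrt{e_L(1-e_L)}}.
\end{equation}

Next, identify $\cH_l$ unitarily and equivariantly with the homogeneous polynomials of degree $2l$ in $(z_1,z_2)\in\mathbb{C}^2$, normed in $L^2(S^3)$. Here $Y_l^m$ corresponds to a multiple of $z_1^{l+m}z_2^{l-m}$. Let $z\mapsto\mathbf{n}\in S^2$ be the Hopf map, with $n_3=|z_1|^2-|z_2|^2$. The squared modulus of the polynomial of $Y$ descends to a probability density $\nu$ on $S^2$. This is the Husimi distribution of the angular momentum direction. Write
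\[
t=\mathbf{n}\cdot\mathbf{n}',\qquad\langle f\rangle_\nu=\iint f(t)\,\dd\nu\,\dd\nu',
\]
and, for $s>0$,
\begin{equation}\label{eq:W}
W_s(t)=\frac{4/\pi}{\sqrt{(1+2s)^2-t^2}}=\frac4\pi\sum_{i\ge0}\frac{b_i\,t^{2i}}{(1+2s)^{2i+1}}.
\end{equation}

\begin{lemma}\label{lem:husimi}
Every normalized $Y\in\cH_l$ satisfies
\begin{equation}\label{eq:key}
F(Y)\ge(1-1/d)^2\,\langle W_{3/d}\rangle_\nu .
\end{equation}
Moreover, let $t_L=\frac{L(L+1)}{2l(l+1)}-1\in[-1,1]$. For each fixed continuous $f$ on $[-1,1]$, we have $\langle f\rangle_\nu-\sum_L\alpha_Lf(t_L)\to0$ as $l\to\infty$, uniformly in $Y$.
\end{lemma}

\begin{proof}
Let $\Delta=z_1z_2'-z_2z_1'$ and $v=|\Delta|^2=(1-t)/2$. The highest weight vector of spin $L$ is $\Delta^{2l-L}(z_1z_1')^L$. By Schur's lemma, $\langle f\rangle_\nu=\sum_L\alpha_L\langle f\rangle_L$. Here $\langle\cdot\rangle_L$ is the average on $S^3\times S^3$ weighted by the squared modulus of that vector.

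We compute the moments $M_k=\langle v^k\rangle_L$. In the Gaussian (Fock) inner product, the adjoint of multiplication by $\Delta$ is $\Omega=\partial_{z_1}\partial_{z_2'}-\partial_{z_2}\partial_{z_1'}$. Direct differentiation gives
\[
\Omega\big[\Delta^m(z_1z_1')^L\big]=m(m+2L+1)\,\Delta^{m-1}(z_1z_1')^L .
\]
The squared Fock norm of $\Delta^m(z_1z_1')^L$ is $(m+L+1)!^2$ times its mean square on $S^3\times S^3$. Taking $m=2l-L+k+1$, we find
\begin{equation}\label{eq:mom}
\frac{M_{k+1}}{M_k}=\frac{m(m+2L+1)}{(m+L+1)^2}=1-\frac{d+k+L(L+1)}{(d+k)^2}.
\end{equation}
This holds for $k\ge0$, and also for $k=-1$ if $L<2l$. The cases $k=0,1$ show that $t$ has mean $t_L+O(1/l)$ and variance $O(1/l)$ under $\langle\cdot\rangle_L$. This proves the second assertion.

For $k\ge0$ we have $d+k+L(L+1)\ge(L+1)^2$ and $(1+k/d)^{-2}\ge e^{-2k/d}\ge(1-2/d)^k$. So \eqref{eq:mom} gives $M_k-M_{k+1}\ge e_L(1-2/d)^kM_k$. Summing over $k$, with $s=3/d$,
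\[
\Big\langle\frac1{1-v+s}\Big\rangle_L\le\Big\langle\frac1{1-(1-2/d)v}\Big\rangle_L\le\frac1{e_L}.
\]
The case $k=-1$ gives
\[
\frac1{M_{-1}}=\frac{(d-1)(d-2)-L(L+1)}{(d-1)^2}\ge1-e_L-s .
\]
This remains valid for $L=2l$, where $M_{-1}=\infty$. Since $1/(v+s)$ is a concave function of $1/v$ and is at most $1/s$, Jensen's inequality yields
\[
\Big\langle\frac1{v+s}\Big\rangle_L\le\frac1{1/M_{-1}+s}\le\frac1{1-e_L}.
\]
Finally, $W_s=\frac2\pi[(v+s)(1-v+s)]^{-1/2}$. The Cauchy--Schwarz inequality and \eqref{eq:w} give $(1-1/d)^2\langle W_s\rangle_L\le w_L$, and \eqref{eq:key} follows.
\end{proof}

We now use the positive definiteness of the kernel, as in linear programming bounds for energies on spheres~\cite{yudin}. Let $\nu_k$ be the degree-$k$ part of the density $\nu$, and let $P_k$ be the Legendre polynomial. The Funk--Hecke formula reads
\begin{equation}\label{eq:fh}
\langle f\rangle_\nu=\hat f(0)+\sum_{k\ge1}\hat f(k)\|\nu_k\|^2,\qquad\hat f(k)=\frac12\int_{-1}^1fP_k\,\dd t .
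\end{equation}
Every power of $t$ has nonnegative coefficients $\hat f(k)$, and so does $W=W_{3/d}$. Also $\hat W(0)=\frac4\pi\arcsin\frac1{1+6/d}\ge2-Cl^{-1/2}$. As a by-product,
\[
2-Cl^{-1/2}\le\min F<2,
\]
so \eqref{eq:flat} says that the $L^4$ norm of $Y$ is nearly minimal.

Let $\ord Y$ be the largest order of vanishing of $Y$ at a point of $S^2$.

\begin{lemma}\label{lem:order}
If $l$ is large and $Y$ satisfies \eqref{eq:flat}, then $\ord Y\le Cl^{3/4}$.
\end{lemma}

\begin{proof}
For even $k\ge2$,
\[
\frac12\int_{-1}^1t^{2i}P_k\,\dd t=\frac1{2i+1}\prod_{j=0}^{k/2-1}\frac{2i-2j}{2i+2j+3}.
\]
When $i\ge k^2$, the product is at least $1-k(k+1)/(4i)\ge1/2$. Keeping the terms $k^2\le i\le2k^2$ in \eqref{eq:W}, we obtain $\hat W(k)\ge c/k$ for even $k$ with $2\le k\le\sqrt l$. Then \eqref{eq:flat}, \eqref{eq:key} and \eqref{eq:fh} give
\begin{equation}\label{eq:equi}
\sum_{2\le k\le\sqrt l,\ k\ \mathrm{even}}k^{-1}\|\nu_k\|^2\le Cl^{-1/2}.
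\end{equation}

We deduce that $\nu$ cannot avoid a band about any equator. Let $D$ be odd and let $T_D$ be the Chebyshev polynomial. The even polynomial $S(t)=T_D(t)/(Dt)$ satisfies $|S|\le\min(1,1/(D|t|))$ on $[-1,1]$, and $|S|\ge2/\pi$ for $|t|\le1/D$. Hence $\int S^4\,\dd t\ge c/D$ and $\int t^2S^4\,\dd t\le C/D^3$. Put
\[
\Pi(t)=(1-t^2/\tau^2)S(t)^4,\qquad\tau=C_0/D,
\]
where $C_0$ is a large absolute constant. Then $\Pi$ is even, has degree $4D-2$, and satisfies
\[
\Pi\le\mathbf{1}_{|t|\le\tau},\qquad\int_{-1}^1\Pi\,\dd t\ge\frac cD,\qquad\int_{-1}^1\Pi^2\,\dd t\le\frac CD .
\]
If $4D\le\sqrt l$, then \eqref{eq:equi} and the Cauchy--Schwarz inequality give
\[
\nu(|n_3|\le\tau)\ge\int\Pi(n_3)\,\dd\nu\ge\frac cD-Cl^{-1/4}.
\]
Choose $D$ to be an odd integer nearest to a small constant times $l^{1/4}$. Then $\tau$ is comparable to $l^{-1/4}$, and for any choice of the polar axis,
\begin{equation}\label{eq:band}
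\nu(|n_3|\le\tau)\ge l^{-1/4}.
\end{equation}

Suppose that $Y=\sum_my_mY_l^m$ vanishes to order at least $2\tau(l+1)$ at a point, which we take as the pole. Since $Y_l^m$ vanishes there to order exactly $|m|$, we have $y_m=0$ for $|m|<2\tau(l+1)$. Under $\nu$, the variable $(1+n_3)/2$ is a mixture of $\mathrm{Beta}(l+m+1,l-m+1)$ laws with weights $|y_m|^2$. In the $m$th law, $n_3$ has mean $m/(l+1)$ and variance at most $1/(2l+3)$. Chebyshev's inequality gives
\[
\nu(|n_3|\le\tau)\le\frac1{\tau^2(2l+3)}\le Cl^{-1/2}.
\]
This contradicts \eqref{eq:band} for large $l$. Hence $\ord Y<2\tau(l+1)\le Cl^{3/4}$.
\end{proof}

Let $I(Y)=\int|Y|^2|\vartheta_Y|^2\,\dd\sigma$ be the phase kinetic energy, and put $\Lambda=l(l+1)$.

\begin{lemma}\label{lem:phase}
If $l$ is large and $Y$ satisfies \eqref{eq:flat}, then $I(Y)\ge\Lambda/8$.
\end{lemma}

\begin{proof}
Put $\beta=1/\sqrt2$ and $\Theta=\beta Y^2+\Lambda^{-1}\nabla Y\cdot\nabla Y$, with no complex conjugation in the product. Away from the zeros, write $Y=\rho e^{i\theta}$ locally. Then
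\[
\re(e^{-2i\theta}\Theta)=\beta\rho^2+\Lambda^{-1}\big(|\nabla\rho|^2-\rho^2|\nabla\theta|^2\big).
\]
Since $\int(|\nabla\rho|^2+\rho^2|\nabla\theta|^2)\,\dd\sigma=\Lambda$, integration gives
\begin{equation}\label{eq:Theta}
\beta+1-2I(Y)/\Lambda\le\|\Theta\|_{L^2(\sigma)} .
\end{equation}

On $S^2$ we have $\nabla Y\cdot\nabla Y=\Lambda Y^2+\frac12\nabla^2(Y^2)$. The degree-$L$ part of $\Theta$ is thus $\beta-t_L$ times that of $Y^2$. Let
\[
g(t)=(1+\beta)^2-(\beta-t)^2=1+2\beta+2\beta t-t^2,
\]
which is nonnegative on $[-1,1]$. Then
\[
\|\Theta\|^2=(1+\beta)^2F(Y)-\sum_Lg(t_L)w_L\alpha_L .
\]

Fix a small $s>0$. Since $t_L=2e_L-1+O(1/l)$, the bound \eqref{eq:w} implies $w_L\ge W_s(t_L)-o(1)$, uniformly in $L$. By Lemma~\ref{lem:husimi}, the last sum is at least $\langle gW_s\rangle_\nu-o(1)$.

The Taylor coefficients of $gW_s$ are nonnegative, because $b_i\ge b_{i-1}/2$ and $1+2\beta\ge2(1+2s)^2$. By \eqref{eq:fh}, $\langle gW_s\rangle_\nu\ge\frac12\int_{-1}^1gW_s\,\dd t$, and the right side tends to $1+4\beta$ as $s\to0$. Letting $l\to\infty$ and then $s\to0$, we get
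\[
\|\Theta\|^2\le2(1+\beta)^2-1-4\beta+o(1)=2+o(1).
\]
Now \eqref{eq:Theta} gives $2I(Y)/\Lambda\ge1-1/\sqrt2-o(1)$, which exceeds $1/4$ for large $l$.
\end{proof}

\subsection{Counting the vortices}

The last step shows that phase kinetic energy must be carried by vortices, and that these survive perturbation. The argument allows $Y$ to vanish along curves.

\begin{lemma}\label{lem:flux}
Let $Y\in\cH_l$ be normalized. If $f$ is real analytic and sufficiently close to $Y$ in $C^\infty(S^2)$, then its number $M$ of vortices satisfies
\[
M\cdot\ord Y\ge\frac{4I(Y)}{2l+1}.
\]
\end{lemma}

\begin{proof}
The current $\mathbf{j}=\im(\bar Y\dd Y)=|Y|^2\vartheta_Y$ is divergence free, so it has a smooth stream function $h$. The antipodal map preserves $\mathbf{j}$ and reverses orientation, so we can take $h$ odd.

Use polar coordinates $(\theta,\varphi)$ about an arbitrary point $x$. The difference $h(x)-h(-x)$ is the flux across any meridian. Average over meridians, and use the identity $\int|Y_l^m|^2\sin^{-2}\theta\,\dd\sigma=(2l+1)/(2|m|)$ for $m\neq0$. This gives
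\begin{equation}\label{eq:h}
2|h(x)|=2\Big|\int\frac{\im(\bar Y\partial_\varphi Y)}{\sin^2\theta}\,\dd\sigma\Big|=(2l+1)\Big|\sum_m\sgn(m)|y_m|^2\Big|\le2l+1 .
\end{equation}

Up to sign, $4\pi I(Y)=\int\dd h\wedge\vartheta_Y$. We apply Stokes' theorem outside small discs about the finitely many singular points of $\vartheta_Y$. On each boundary circle, $Y$ is a nonzero trigonometric polynomial of degree at most $l$. Its phase therefore takes almost every value modulo $\pi$ at most $2l$ times, so $\oint|\vartheta_Y|\le2\pi l$. Letting the radii tend to zero gives
\[
I(Y)=\frac12\Big|\sum_xq(x)h(x)\Big| .
\]
The zero set of $Y$ is algebraic. It has finitely many connected components $Z$, each connected by piecewise smooth arcs. Since $\mathbf{j}=0$ on $Z$, the function $h$ is constant there. Let $q(Z)$ be the total charge on $Z$. By \eqref{eq:h},
\begin{equation}\label{eq:charge}
\sum_Z|q(Z)|\ge\frac{4I(Y)}{2l+1}.
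\end{equation}

Surround the components by disjoint neighborhoods with smooth boundaries on which $Y\ne0$. If $f$ is close to $Y$, it has the same winding numbers on these boundaries. Its total charge in the neighborhood of $Z$ is then $q(Z)$. So the absolute charges of $f$ sum to at least the right side of \eqref{eq:charge}.

It remains to bound a single charge of $f$. The jet of $Y$ of order $\ord Y$ vanishes nowhere, so the same holds for $f$. Near a vortex write $f=f_0f_1$ as in Sec.~II. The order $k$ of $f_1$ there is at most $\ord Y$. After a constant phase change, $\re f_1$ also has order $k$. On a circle of small radius $\varrho$, the function $\varrho^{-k}\re f_1$ converges analytically to a nonzero trigonometric polynomial of degree at most $k$. It thus has at most $2k$ zeros. A loop of winding number $q$ meets the imaginary axis at least $2|q|$ times. Hence $|q|\le k\le\ord Y$, and the lemma follows.
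\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $l$ be large enough for Lemmas~\ref{lem:F}, \ref{lem:order} and~\ref{lem:phase}. Put $c=1/(4C)$, with $C$ from Lemma~\ref{lem:order}. Suppose that the assertion fails along a sequence $\delta_k\to0$, with minimizers $u_k$ and radii $\varrho_k\in[r_1,r_2]$. After passing to a subsequence, $u_k\to RY$. By \eqref{eq:red}, $RY$ minimizes $Q$, so $Y$ satisfies \eqref{eq:flat}.

The real-analytic functions $f_k(x)=\phi_+(\varrho_kx)/(\delta_kR(\varrho_k))$ converge to $Y$ in $C^\infty(S^2)$. By Lemmas~\ref{lem:order}--\ref{lem:flux}, for large $k$ they have at least
\[
\frac{4I(Y)}{(2l+1)\ord Y}\ge\frac{l/4}{Cl^{3/4}}=c\,l^{1/4}
\]
vortices. This is a contradiction.
\end{proof}

\section{Conclusions \& Future Work}

Spectral stability places no bound on the number of vortices in a stationary two-component condensate in a spherical parabolic trap. This holds for the couplings of Ref.~\cite{bnfk}, and for almost every host chemical potential from the linear limit to the Thomas--Fermi regime. The host separates the negative-energy modes of the guest from the rest of the spectrum, and minimization controls the modes within the degenerate multiplet. The same minimization spreads the guest over the sphere, which prevents its circulation from collecting in a few giant vortices.

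The results have definite limits. They concern spectral stability and do not establish nonlinear stability. The guest must be dilute, with a threshold that depends on $l$ and $\mu_-$ and that we have not estimated. They therefore do not certify the particular solutions computed in Ref.~\cite{bnfk} at $(\mu_-,\mu_+)=(4,5)$, nor do they cover the two states there with vortices in both components.

Several questions remain. We do not expect the exponent $1/4$ to be sharp; comparison with random spherical harmonics suggests on the order of $l^2$ arms. Minimizers of $Q$, a quartic form in $2l+1$ complex variables, would be natural initial guesses for numerical continuation to larger guest populations. It would also be interesting to adapt the argument to a host that carries vortices of its own, and to spinor condensates.

\end{document}
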